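\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{disc}[thm]{Discussion}
\newtheorem{exam}[thm]{Example}
\newtheorem{axioms}[thm]{Axioms}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Closure Operations and Big C-M Modules via Duality]
{Closure Operations Induce Big Cohen-Macaulay Modules: \\
A Short Proof by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dietz proved that a complete local domain has a balanced big Cohen-Macaulay
module if and only if it has a closure operation obeying seven axioms. We give
a short proof, valid over every Noetherian local ring, that builds the Matlis
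predual of the module and needs no phantom extensions. The same construction
shows that every operation obeying the axioms is exactly the closure defined by
some balanced big Cohen-Macaulay module.
\end{abstract}

\maketitle

A module $B$ over a Noetherian local ring $(R,\m)$ is \textit{balanced big
Cohen-Macaulay} if $\m B\neq B$ and, whenever $x_1,\ldots,x_{k+1}$ is part of a
system of parameters, $x_{k+1}$ is a nonzerodivisor on $B/(x_1,\ldots,x_k)B$.
Dietz \cite[Theorems 3.16 and 4.2]{D1} showed that a complete local domain has
such a module precisely when it has a closure operation satisfying seven axioms
modeled on tight closure. Big Cohen-Macaulay modules have since been shown to
exist in all characteristics, the mixed case by Andr\'e's perfectoid methods
\cite{A}, but Dietz's criterion remains an elementary way to produce them; see
\cite[Section 9]{BHM}. We use no existence theorem here.

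The hard direction is to pass from the closure to the module. The proof in
\cite{D1} applies Hochster's modifications \cite{Ho1} to $R$ and has to show
that the limit $B$ satisfies $\m B\neq B$. To do so it adapts the phantom
extensions of \cite{HH}: it defines phantom classes in $\Ext^1$, checks that the
notion is independent of the resolution, and follows such a class through
presentation matrices of each modification. The later proof in \cite{D2} removes
the matrices and keeps this plan.

We make the modifications on the other side of Matlis duality. Starting from
$R/\m$, we enlarge a module by dividing its elements by parameters, always
keeping the zero submodule closed. The seventh axiom says directly that each
such step is \emph{injective} (Lemma~\ref{divide}). So the limit $D$ still
contains $R/\m$, and there is no degeneration to rule out. The Matlis dual of
$D$ is the required module. This argument takes up Sections 1--3 and uses only
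basic facts about direct limits and injective hulls.

In Section 4 we prove the converse, and then start the construction from a
larger module to obtain a $B$ whose closure \emph{equals} the given one. The
closest earlier result is the theorem of R.G.\ \cite{RG} that, over a local
domain, the given closure is \emph{contained} in that of some $B$; see also the
comments in \cite[Section 1]{D2}. We have not found the equality in the
literature. Section 5 has some examples.

Several ingredients are borrowed. Adjoining solutions and passing to a limit is
Hochster's method \cite{Ho1}. Coregular sequences, the duals of regular
sequences, go back to Matlis and were studied by Ooishi \cite{O}. The link
between closure operations and torsion theories is described in \cite{E}, and
Matlis duality is applied to module closures in \cite{ER} and \cite{PR}. Testing
a large module on its finitely generated submodules is the finitistic device
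used in \cite[Section 1]{D2}, where the seventh axiom is also applied to a
direct sum, in an argument of Hochster and R.G.\ showing that the zero ideal is
closed. The proof of Theorem~\ref{converse} is Dietz's.

\section{The Axioms and $\natural$-Torsion-Free Modules}

Throughout, $(R,\m)$ is a Noetherian local ring, not necessarily complete or a
domain. We consider an operation that assigns a subset $N^\natural_M\subseteq M$
to each pair of finitely generated modules $N\subseteq M$. The axioms are
numbered as in \cite{D1}.

\begin{axioms}\label{axioms}
All modules in this list are finitely generated, and $N\subseteq M$.
\begin{enumerate}
\item $N^\natural_M$ is a submodule, and $N\subseteq N^\natural_M$.
\item $(N^\natural_M)^\natural_M=N^\natural_M$.
\item $N^\natural_M\subseteq L^\natural_M$ whenever $N\subseteq L\subseteq M$.
\item $f(N^\natural_M)\subseteq f(N)^\natural_W$ for every linear map
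$f:M\to W$.
\item $0^\natural_{M/N}=0$ whenever $N^\natural_M=N$.
\item $\m^\natural_R=\m$.
\item For every partial system of parameters $x_1,\ldots,x_{k+1}$ with
$k\geq 0$, every surjection $f:M\to R/J$ where $J=(x_1,\ldots,x_k)$, and every
$v\in M$ with $f(v)=x_{k+1}+J$, we have
$$
(Rv)^\natural_M\cap\ker f\subseteq (Jv)^\natural_M.
$$
\end{enumerate}
\end{axioms}

Following \cite{RG}, we call such an operation a \textit{Dietz closure}. In
\cite{D1}, where $R$ is a domain, Axiom~(6) also requires $0^\natural_R=0$. We
will not assume this, and we will verify it for domains in the converse, so both
directions of the original theorem are covered.

Fix a Dietz closure $\natural$ for Sections 1--3.

\begin{defn}
An $R$-module $D$, finitely generated or not, is
\textit{$\natural$-torsion-free} if $0^\natural_V=0$ for every finitely
generated submodule $V\subseteq D$.
\end{defn}

By Axiom~(4), this property is preserved by isomorphisms.

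\begin{lemma}\label{basic}
Let $N\subseteq M$ be finitely generated modules.
\begin{enumerate}
\item[(a)] $M/N^\natural_M$ is $\natural$-torsion-free. In particular, so is
$R/\m$.
\item[(b)] If a map $\phi$ from $M$ to a $\natural$-torsion-free module kills
$N$, then it kills $N^\natural_M$.
\item[(c)] A direct limit of $\natural$-torsion-free modules is
$\natural$-torsion-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $Q=M/N^\natural_M$. Axioms (2) and (5) give $0^\natural_Q=0$, and
Axiom~(4) gives $0^\natural_V\subseteq 0^\natural_Q$ for each $V\subseteq Q$.
The case of $R/\m$ follows from Axiom~(6).

(b) By Axiom~(4), $\phi(N^\natural_M)\subseteq 0^\natural_{\phi(M)}=0$.

(c) A finitely generated submodule $V$ of $\varinjlim W_i$ is finitely
presented, so its inclusion factors through a map $V\to W_i$ for some $i$. That
map is injective, and it kills $0^\natural_V$ by (b). Hence $0^\natural_V=0$.
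\end{proof}

\section{Dividing by Parameters}

We write $0:_W J$ for the submodule of elements of $W$ killed by an ideal $J$.
The next lemma is the only place where the construction uses Axiom~(7).

\begin{lemma}\label{divide}
Let $x_1,\ldots,x_{k+1}$ be a partial system of parameters, and put
$J=(x_1,\ldots,x_k)$. If $W$ is $\natural$-torsion-free and $w\in 0:_W J$, then
$W$ embeds in a $\natural$-torsion-free module $W'$ that has an element $e$ with
$Je=0$ and $x_{k+1}e=w$.
\end{lemma}
\begin{proof}
Suppose first that $W$ is finitely generated. Set
$$
M=W\oplus R/J,\qquad v=(-w,\;x_{k+1}+J),\qquad W'=M/(Rv)^\natural_M.
$$
The module $W'$ is $\natural$-torsion-free by Lemma~\ref{basic}(a), and the
class $e$ of $(0,1+J)$ satisfies $Je=0$ and $x_{k+1}e=w$. The projection
$M\to R/J$ is onto, has kernel $W$, and sends $v$ to $x_{k+1}+J$. Since $Jv=0$,
Axiom~(7) reads
$$
(Rv)^\natural_M\cap W\subseteq 0^\natural_M.
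$$
The other projection $M\to W$ is the identity on $W$ and kills $0^\natural_M$ by
Lemma~\ref{basic}(b). So the intersection is zero, which says that $W\to W'$ is
injective.

In general, apply this construction to each finitely generated submodule
$V\subseteq W$ containing $w$, obtaining embeddings $V\to V'$. For
$V_1\subseteq V_2$, the inclusion $V_1\oplus R/J\subseteq V_2\oplus R/J$ sends
$v$ to $v$. By Axiom~(4) it induces a map $V_1'\to V_2'$, which extends
$V_1\subseteq V_2$ and sends $e$ to $e$. Take $W'=\varinjlim V'$. It is
$\natural$-torsion-free by Lemma~\ref{basic}(c), it contains $W=\varinjlim V$
because direct limits are exact, and the common image of the elements $e$ has
the required properties.
\end{proof}

\begin{defn}
An $R$-module $D$ is \textit{coregular} if
$$
x_{k+1}\,(0:_D J)=0:_D J,\qquad\text{where } J=(x_1,\ldots,x_k),
$$
for every partial system of parameters $x_1,\ldots,x_{k+1}$ with $k\geq 0$.
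\end{defn}

We now repeat the lemma, as one does in constructing the algebraic closure of a
field.

\begin{prop}\label{embed}
Every $\natural$-torsion-free module $W_0$ embeds in a coregular
$\natural$-torsion-free module $D$.
\end{prop}
\begin{proof}
Well-order the set of all pairs consisting of a partial system of parameters
$x_1,\ldots,x_{k+1}$ and an element $w\in W_0$ killed by $J=(x_1,\ldots,x_k)$.
Form an increasing chain of modules beginning with $W_0$, by applying
Lemma~\ref{divide} to the next pair at each successor stage and taking the union
at each limit stage. By Lemma~\ref{basic}(c), the members of the chain and their
union $W_1$ are $\natural$-torsion-free. By construction,
$$
0:_{W_0}J\;\subseteq\; x_{k+1}\,(0:_{W_1}J)
$$
for every partial system of parameters. Obtain $W_2$ from $W_1$ in the same way,
and so on. Then $D=\bigcup_n W_n$ is $\natural$-torsion-free by
Lemma~\ref{basic}(c), and it is coregular because each of its elements lies in
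some $W_n$.
\end{proof}

\section{Duality Yields Balanced Big Cohen-Macaulay Modules}

Let $E$ be the injective hull of $R/\m$, and write $(-)^\vee=\Hom_R(-,E)$. This
functor is exact. Moreover, if $d$ is a nonzero element of a module $D$, then
$b(d)\neq 0$ for some $b\in D^\vee$: extend a surjection
$Rd\to R/\m\subseteq E$ to $D$. We need no other facts about $E$.

\begin{lemma}\label{dual}
If $D$ is coregular and contains a copy of $R/\m$, then $B=D^\vee$ is a balanced
big Cohen-Macaulay module.
\end{lemma}
\begin{proof}
For an ideal $I=(y_1,\ldots,y_n)$, the map $d\mapsto(y_1d,\ldots,y_nd)$ gives an
exact sequence $0\to (0:_D I)\to D\to D^n$. Its dual shows that
$$
B/IB\cong(0:_D I)^\vee.
$$
Let $x_1,\ldots,x_{k+1}$ be a partial system of parameters and
$J=(x_1,\ldots,x_k)$. Multiplication by $x_{k+1}$ is surjective on $0:_D J$, so
it is injective on $B/JB$. Also $0:_D\m\neq 0$, so $B/\m B\neq 0$.
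\end{proof}

\begin{thm}\label{main}
A Noetherian local ring that has a Dietz closure has a balanced big
Cohen-Macaulay module.
\end{thm}
\begin{proof}
By Lemma~\ref{basic}(a) and Proposition~\ref{embed}, $R/\m$ embeds in a
coregular module $D$. Apply Lemma~\ref{dual}.
\end{proof}

\section{Big Cohen-Macaulay Modules Give All Dietz Closures}

We first recall how a module defines a closure, and prove the converse of
Theorem~\ref{main} as in \cite[Theorem 4.2]{D1}.

\begin{defn}
Fix an $R$-module $B$. For finitely generated modules $N\subseteq M$, let $[N]$
be the image of $B\otimes N$ in $B\otimes M$. The \textit{$B$-closure} of $N$ in
$M$ is
$$
N^B_M=\{u\in M : b\otimes u\in[N]\text{ for all }b\in B\}.
$$
\end{defn}

\begin{thm}\label{converse}
If $B$ is a balanced big Cohen-Macaulay module, then $B$-closure is a Dietz
closure. If $R$ is a domain, then also $0^B_R=0$.
\end{thm}
\begin{proof}
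The set $N^B_M$ is the largest submodule $L\subseteq M$ with $[L]\subseteq[N]$.
Thus it contains $N$ and satisfies $[N^B_M]=[N]$, and Axioms (1)--(3) follow.
Axiom~(4) holds because $1\otimes f$ carries $[N]$ into $[f(N)]$. Since
$B\otimes(M/N)\cong(B\otimes M)/[N]$, we have $0^B_{M/N}=N^B_M/N$, which gives
Axiom~(5). The ideal $\m^B_R=\m B:_R B$ contains $\m$ and is proper, which gives
Axiom~(6).

In the setting of Axiom~(7), let $u\in(Rv)^B_M\cap\ker f$ and $b\in B$. Then
$b\otimes u=c\otimes v$ for some $c\in B$. Applying $1\otimes f$ shows that
$x_{k+1}c$ vanishes in $B\otimes R/J\cong B/JB$. Therefore $c\in JB$, and
$b\otimes u\in[Jv]$. Hence $u\in(Jv)^B_M$.

Finally, $0^B_R$ is the annihilator of $B\neq 0$. In a local domain a nonzero
element is a unit or part of a system of parameters, and in either case it acts
injectively on $B$.
\end{proof}

Theorems \ref{main} and \ref{converse} together contain Dietz's
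characterization. Starting Proposition~\ref{embed} from a larger module gives
more.

\begin{thm}\label{equal}
For every Dietz closure $\natural$ on a Noetherian local ring, there is a
balanced big Cohen-Macaulay module $B$ such that $N^\natural_M=N^B_M$ for all
finitely generated modules $N\subseteq M$.
\end{thm}
\begin{proof}
Let $W_0$ be the direct sum of one module from each isomorphism class of
finitely generated $\natural$-torsion-free modules. If $V\subseteq W_0$ is
finitely generated, every coordinate projection kills $0^\natural_V$ by
Lemma~\ref{basic}(b), so $W_0$ is $\natural$-torsion-free. Embed it in a module
$D$ as in Proposition~\ref{embed}. By Lemma~\ref{basic}(a), $D$ contains a copy
of every $M/N^\natural_M$, including $R/\m$. So $B=D^\vee$ is balanced big
Cohen-Macaulay by Lemma~\ref{dual}.

For a finitely generated module $Q$, consider the natural map
$$
B\otimes Q\longrightarrow\Hom_R(Q,D)^\vee,\qquad
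b\otimes q\longmapsto\bigl(\phi\mapsto b(\phi(q))\bigr).
$$
It is bijective when $Q=R^n$, and both sides are right exact in $Q$, so it is
always bijective. Take $Q=M/N$. We find that $u\in N^B_M$ if and only if
$b(\phi(u))=0$ for all $b\in B$ and all maps $\phi:M\to D$ that kill $N$. Since
$B$ detects the nonzero elements of $D$,
$$
N^B_M=\bigcap\,\{\ker\phi \;:\; \phi\in\Hom_R(M,D),\ \phi(N)=0\}.
$$
Each of these kernels contains $N^\natural_M$, by Lemma~\ref{basic}(b). One of
them equals $N^\natural_M$, namely the kernel of
$M\to M/N^\natural_M\hookrightarrow D$.
\end{proof}

\section{Examples and the Role of the Last Axiom}

\begin{exam}
Tight closure over a complete local domain of characteristic $p>0$ is a Dietz
closure \cite[Section 5]{D1}. By Theorem~\ref{equal}, it is the $B$-closure for
a single balanced big Cohen-Macaulay module $B$. In this case a description by
big Cohen-Macaulay algebras was already known \cite[Section 11]{Ho2}.
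\end{exam}

\begin{exam}
Bhatt, Hochster, and Ma \cite[Section 9]{BHM} obtain a big Cohen-Macaulay module
from a lim Cohen-Macaulay sequence over a complete local domain by checking the
axioms for an associated closure operation. Theorem~\ref{equal} shows that the
module can be chosen so that it gives back that closure.
\end{exam}

\begin{exam}
R.G.\ \cite[Section 4]{RG} showed that a local domain with a Dietz closure has a
smallest Dietz closure, and also a smallest closure defined by a balanced big
Cohen-Macaulay module. By Theorems \ref{converse} and \ref{equal}, the two are
the same.
\end{exam}

\begin{disc}
The proof of Theorem~\ref{equal} uses Axiom~(7) only through the statement of
Lemma~\ref{divide}, and every closure it produces satisfies Axiom~(7) by
Theorem~\ref{converse}. For an operation satisfying Axioms (1)--(6), the last
axiom is therefore equivalent to that statement: an element of a
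$\natural$-torsion-free module that is killed by $x_1,\ldots,x_k$ can be divided
by $x_{k+1}$ in a larger $\natural$-torsion-free module, with a quotient that is
still killed by $x_1,\ldots,x_k$.
\end{disc}

\end{document}
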